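# CONVERSE SMALL-GAIN RESULTS FOR THE ROBUST INSTABILITY OF LINEAR SYSTEMS UNDER TIME-INVARIANT AND TIME-VARYING PERTURBATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The instability radius of an unstable linear system is the least gain of a stable feedback perturbation that stabilizes it. Small-gain arguments bound this radius from below, and it has been an open question when the bounds are exact. For time-invariant perturbations we give a necessary and sufficient condition. It covers multivariable plants, block-diagonal perturbations, and any number of unstable poles and peak frequencies. For nonlinear time-varying perturbations we show that a periodic gain with one periodic delay is always a worst case. We also prove that the best exponentially weighted small-gain bound is exact for four or more copies of any plant, and that three copies do not suffice.

## 1. Introduction

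This paper concerns the feedback interconnection

$$\dot x=Ax+Bu,\qquad y=Cx+Du,\qquad x\in\mathbb R^n,\ u\in\mathbb R^m,\ y\in\mathbb R^p, \tag{1.1a}$$
$$u=\Delta y, \tag{1.1b}$$

of a known plant $G(s)=C(sI-A)^{-1}B+D$ and a stable perturbation $\Delta$, under the following hypothesis.

**(H1)** The realization (1.1a) is minimal, and the largest real part $\alpha$ of the eigenvalues of $A$ is positive.

We consider two measures of the robustness of this instability.

* Fix partitions $u=(u_1,\dots,u_r)$ and $y=(y_1,\dots,y_r)$. The *time-invariant radius* $\rho_{TI}(G)$ is the infimum of $\|\Delta\|_\infty$ over all $\Delta=\mathrm{diag}(\Delta_1,\dots,\Delta_r)\in RH_\infty$ that make (1.1) well posed and internally stable. Unstructured perturbations correspond to $r=1$.

* A causal map $\Delta$ on $L^2_{loc}[0,\infty)$, possibly nonlinear and time-varying, has *gain at most* $\gamma$ if $\int_0^t|\Delta y|^2\le\gamma^2\int_0^t|y|^2$ for all $y$ and $t$. The *time-varying radius* $\rho_{TV}(G)$ is the infimum of those $\gamma$ for which some such unstructured $\Delta$ admits, from every $x(0)$, a solution of (1.1) with $x(t)\to0$.

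Define

$$\mu(\sigma)=\sup_{\omega\in\mathbb R}|G(\sigma+i\omega)|\in(0,+\infty],\qquad \gamma_*(G)=\sup_{0\le\sigma<\alpha}\frac1{\mu(\sigma)}. \tag{1.2}$$

Small-gain theorems for unstable systems [7,18], and their versions on shifted lines [13], give

$$\rho_{TI}(G)\ge\rho_{TV}(G)\ge\gamma_*(G)\ge 1/\mu(0). \tag{1.3}$$

**Motivation for the study of the bounds (1.3):**

The radius $\rho_{TI}$ measures the robustness of oscillations in neuronal and genetic circuits [3,6]. It is also the optimal value in minimum-norm strong stabilization, and it can be infinite [20]. For stable plants the small-gain test has a classical converse (see [17] for time-varying systems), because it suffices to move one pole. Here all unstable poles must be moved, and the converse fails in general.

Hara, Hori, Iwasaki, Kao and Khong ask: "Under what condition does the small gain argument provide an exact solution for the robust instability analysis?" They describe the known answer as partial [5]. That answer [4] concerns a strictly proper scalar plant with phase $\theta(\omega)$ and a single peak frequency $\omega_p\ge0$. The inequality

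$$\theta'(\omega_p)\ge|\sin\theta(\omega_p)|/\omega_p, \tag{1.4}$$

with right-hand side $0$ if $\omega_p=0$, is necessary for $\rho_{TI}=1/\mu(0)$. Its strict form is sufficient for one unstable pole if $\omega_p=0$, and for two if $\omega_p>0$. Discrete-time versions are in [8], and exact radii for special networks are in [5,6].

Our contributions are as follows.

1. Theorem 3.1 answers the question for every plant without imaginary poles whose peak gain exceeds $|D|$, and for every block structure. For nondegenerate peaks the answer is a Pick matrix test (Corollary 3.2).
2. Theorem 3.4 shows that $\rho_{TV}$ is approached by linear feedbacks $u(t)=K(t)y(t-\tau(t))$.
3. Theorem 3.5 gives the formula $\rho_{TV}(G\otimes I_N)=\gamma_*(G)$ for every $G$ and every $N\ge4$. Example 4.3 shows that the number four is optimal.

Several tools are borrowed. The time-invariant part uses boundary interpolation [16], the extension of isometries [10], low-gain design [12] and channel-by-channel stabilization [19]. Causal interpolation of a pair of signals by a time-varying contraction is known from [14]. Replicating a plant to make a test exact appears, for Lur'e systems, in [11]. The last step of the proof of Theorem 3.5 is a form of the chain transitivity of Lyapunov spaces [2].

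Section 2 contains preliminary results and Section 3 the main theorems. Examples and conclusions follow in Sections 4 and 5. The longer proofs are in the Appendix.

**Notations**

* $|\cdot|$ is the Euclidean or induced norm. $X^T$ and $X^*$ are the transpose and the adjoint. $\Pi\succeq0$ means positive semidefinite.
* $\mathbb C_+$ is the open right half-plane. $RH_\infty$ is the space of proper real rational matrices without poles in $\overline{\mathbb C_+}$.
* $G\otimes I_N$ consists of $N$ uncoupled copies of (1.1a). It has the same $\alpha$, $\mu$ and $\gamma_*$ as $G$.
* For a Hermitian form $Q(x,u)$ and matrices $X,U$, we write $Q(X,U)$ for the matrix of the form $\xi\mapsto Q(X\xi,U\xi)$.

## 2. Preliminary Results for Unstable Feedback Interconnections

**Lemma 2.1:** *Assume (H1), and let $\gamma>0$ and $\gamma\mu(\sigma)\le1$. There is a real symmetric $P$ such that*

$$Q(x,u):=2\,\mathrm{Re}\,x^*P(Ax-\sigma x+Bu)+|u|^2-\gamma^2|Cx+Du|^2\ge0\quad\text{for all }x,u. \tag{2.1}$$

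*Every such $P$ is nonsingular. It has as many positive eigenvalues as $A$ has eigenvalues with real part greater than $\sigma$.*

**Proof:** Existence is the non-strict Kalman–Yakubovich–Popov lemma [15]. It requires only that $(A,B)$ be controllable and that $A-\sigma I$ have no imaginary eigenvalue. Taking $u=0$ gives $H:=(A-\sigma I)^TP+P(A-\sigma I)\succeq\gamma^2C^TC$, so $(H,A)$ is observable. The inertia theorem [1] states that $P$ and $A-\sigma I$ then have the same inertia. ◁

For $x=(sI-A)^{-1}Bu$ we have

$$Q(x,u)=2(\mathrm{Re}\,s-\sigma)\,x^*Px+|u|^2-\gamma^2|G(s)u|^2. \tag{2.2}$$

Along trajectories of (1.1a), the function $V=x^TPx$ satisfies

$$\dot V=2\sigma V+\gamma^2|y|^2-|u|^2+Q(x,u). \tag{2.3}$$

**Remark 2.2:** This gives the known bounds (1.3). Let $0\le\sigma<\alpha$ and let $\Delta$ have gain at most $\gamma=1/\mu(\sigma)$. Then $J(t)=\int_0^t(\gamma^2|y|^2-|u|^2)\ge0$, and $\frac d{dt}(V-J)\ge2\sigma(V-J)$. Hence $V(t)\ge e^{2\sigma t}V(0)$. Since $V(0)$ can be positive, not all solutions tend to zero.

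Next, define

$$f_\Delta(s)=\det\begin{bmatrix}sI-A&-B\\-\Delta(s)C&I-\Delta(s)D\end{bmatrix}=\det(sI-A)\det(I-\Delta(s)G(s)). \tag{2.4}$$

If $\Delta$ is realized with state matrix $A_c$ and the loop is well posed, the closed-loop characteristic polynomial is a nonzero multiple of $\det(sI-A_c)f_\Delta(s)$. So a well-posed $\Delta\in RH_\infty$ is stabilizing if and only if $f_\Delta$ has no zero in $\overline{\mathbb C_+}$.

The following lemma removes closed-loop poles of any multiplicity from the imaginary axis.

**Lemma 2.3:** *Suppose that $A$ has no imaginary eigenvalue. Let $\Delta_0\in RH_\infty$ be block-diagonal with $\|\Delta_0\|_\infty|D|<1$, and suppose that $f_{\Delta_0}$ has no zero in $\mathbb C_+$. Then there are stabilizing block-diagonal $\Delta\in RH_\infty$ arbitrarily close to $\Delta_0$.*

**Proof:** We begin with a scalar fact. Let $h=h_\infty+c(sI-A_h)^{-1}b$ be minimal with no pole in $\mathbb C_+$, and let $d=\det(sI-A_h)$. We claim that there are arbitrarily small $\varepsilon\in RH_\infty$ for which $d(1+\varepsilon h)$ has no zero in $\overline{\mathbb C_+}$.

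Fix $l$ with $A_h+lc$ Hurwitz. Single-input pole placement is continuous, so there are arbitrarily small $k$ with $A_h+bk$ Hurwitz. The observer-based controller
$$\varepsilon(s)=k\big(sI-A_h-lc-(b+lh_\infty)k\big)^{-1}l$$
stabilizes $h$ in negative feedback. It is stable and small when $k$ is small, which proves the claim.

Now take a small open ball of block-diagonal perturbations about $\Delta_0$, on which $\|\Delta\|_\infty|D|<1$. Consider its members for which $f_\Delta$ has no zero in $\mathbb C_+$. Call such a member *minimal* if $f_\Delta$ has the fewest imaginary zeros, counted with multiplicity.

Let $\Delta$ be minimal and let $e$ be a matrix unit lying in one of the blocks. The determinant (2.4) is affine in each entry of $\Delta$. Hence $f_{\Delta+\varepsilon e}=f_\Delta(1+\varepsilon h)$, where $h$ is proper and $f_\Delta h$ has no pole in $\overline{\mathbb C_+}$. In particular $h$ has no pole in $\mathbb C_+$, and $f_\Delta/d$ has no pole in $\overline{\mathbb C_+}$, where $d$ is the denominator of $h$.

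If $h$ had an imaginary pole, the scalar fact applied to $f_{\Delta+\varepsilon e}=(f_\Delta/d)\,d(1+\varepsilon h)$ would lower the number of imaginary zeros. Therefore $h\in RH_\infty$. It follows that, for all small real constants $\varepsilon$, the perturbation $\Delta+\varepsilon e$ is minimal and has the same imaginary zeros.

Suppose that $\lambda$ is one of these zeros. Apply the last statement successively to all admissible matrix units $e_1,\dots,e_q$. The polynomial $(\varepsilon_1,\dots,\varepsilon_q)\mapsto f_{\Delta+\sum\varepsilon_je_j}(\lambda)$ vanishes when $\varepsilon_1$ is small, $\varepsilon_2$ is small depending on $\varepsilon_1$, and so on. So it vanishes identically. The complex choice $\sum\varepsilon_je_j=-\Delta(\lambda)$ gives $\det(\lambda I-A)=0$, a contradiction. Thus $\Delta$ is stabilizing. ◁

## 3. Instability Results

For time-invariant perturbations we add a second hypothesis.

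**(H2)** $A$ has no imaginary eigenvalue, and $|D|<\mu(0)=1$.

The equality $\mu(0)=1$ is only a normalization. Let $\kappa$ be the number of eigenvalues of $A$ in $\mathbb C_+$, counted with multiplicity. A subscript $l$ on $U$, $Y$, $u$ or $y$ selects the rows of the $l$-th block.

**Theorem 3.1 (Exactness for time-invariant perturbations):** *Assume (H1) and (H2), and let $P$ be any solution of (2.1) with $\sigma=0$ and $\gamma=1$. Then $\rho_{TI}(G)=1$ if and only if there exist real matrices*

* *$X\in\mathbb R^{n\times\kappa}$ of rank $\kappa$ and $U\in\mathbb R^{m\times\kappa}$,*
* *$S\in\mathbb R^{\kappa\times\kappa}$ with all eigenvalues on the imaginary axis,*
* *$\Pi_1,\dots,\Pi_r\succeq0$,*

*such that, with $Y=CX+DU$,*

$$XS=AX+BU, \tag{3.1a}$$
$$S^T\Pi_l+\Pi_lS=Y_l^TY_l-U_l^TU_l,\qquad l=1,\dots,r, \tag{3.1b}$$
$$\Pi_1+\dots+\Pi_r=X^TPX. \tag{3.1c}$$

These equations imply $Q(X,U)=0$. So for $r=1$ the condition asks for a $\kappa$-dimensional invariant space of lossless oscillations on which the indefinite storage $x^TPx$ is nonnegative.

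To express this in terms of $G$, call $(\omega,u)$ a *peak mode* if $u\ne0$ and $|G(i\omega)u|=|u|$. A peak frequency $\omega_0$ is *nondegenerate* if $1-|G(i\omega)|^2\ge c(\omega-\omega_0)^2$ near $\omega_0$ for some $c>0$.

**Corollary 3.2 (Pick matrix test):** *Assume (H1), (H2), and that all peak frequencies are nondegenerate. Then $\rho_{TI}(G)=1$ if and only if there exist:*

* *a list of $\kappa$ peak modes $(\omega_j,u^j)$, invariant under $(\omega,u)\mapsto(-\omega,\bar u)$, in which vectors with the same frequency are linearly independent;*
* *Hermitian matrices $\Pi_l\succeq0$ such that, with $y^j=G(i\omega_j)u^j$,*

$$i(\omega_k-\omega_j)(\Pi_l)_{jk}=(y_l^j)^*y_l^k-(u_l^j)^*u_l^k\quad\text{for all }j,k,l, \tag{3.2a}$$
$$\sum_l(\Pi_l)_{jk}=(y^j)^*G'(i\omega_j)u^k\quad\text{whenever }\omega_j=\omega_k. \tag{3.2b}$$

**Remark 3.3:**

(a) If the largest singular value is simple at each peak, the test consists of finitely many linear matrix inequalities.

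(b) For a scalar plant with phase $\theta$, a diagonal unitary congruence reduces the test to the following. There is a symmetric set of $\kappa$ distinct peak frequencies for which the matrix
$$L_{jj}=\theta'(\omega_j),\qquad L_{jk}=\frac{2\sin\big((\theta(\omega_j)-\theta(\omega_k))/2\big)}{\omega_j-\omega_k}$$
is positive semidefinite. For $\kappa=1,2$ this is (1.4), now including the case of equality.

(c) Let $\kappa=2$, let $\pm\omega_p\neq0$ be the only peaks, and let the largest singular value there be simple, with singular vector $u$ and $y=G(i\omega_p)u$. The test reads
$$|y_l|=|u_l|\ \text{ for all }l,\qquad y^*G'(i\omega_p)u\ \ge\ \frac1{2\omega_p}\sum_l\big|y_l^Ty_l-u_l^Tu_l\big|.$$
This applies to networks with heterogeneous diagonal perturbations, as in [5].

(d) Constant scalings that commute with the block structure do not change $\rho_{TI}$. So the theorem also decides whether a scaled small-gain bound is exact.

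We turn to time-varying perturbations. The feedback $u(t)=K(t)y(t-\tau(t))$ turns (1.1) into a differential equation coupled with a functional difference equation:

$$\dot x(t)=Ax(t)+Bu(t),\qquad u(t)=K(t)\big[Cx(t-\tau(t))+Du(t-\tau(t))\big]. \tag{3.3}$$

The delays below are bounded away from zero. As in [9, Theorem 2.1], we solve such a system by steps and allow the difference component to be discontinuous.

**Theorem 3.4 (One periodic delay is a worst case):** *Assume (H1) and let $\gamma>\rho_{TV}(G)$. There are constants $T,\tau_0>0$ and bounded measurable $T$-periodic functions $K(t)$ and $\tau(t)\ge\tau_0$ with the following properties.*

* *The times $t$ and $t-\tau(t)$ lie in the same period $[jT,(j+1)T)$ whenever $K(t)\neq0$.*
* *The map $y\mapsto K(\cdot)y(\cdot-\tau(\cdot))$ has gain at most $\gamma$.*
* *Every solution of (3.3) starting at time $0$ vanishes for $t\ge T$.*

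Thus the weak notion of stabilization in the definition of $\rho_{TV}$ gives the same radius as linear deadbeat stabilization.

**Theorem 3.5 (Exact time-varying radius):** *Assume (H1).*

*(a) For every $N\ge4$,*
$$\rho_{TV}(G\otimes I_N)=\gamma_*(G)=\sup_{0\le\sigma<\alpha}\ \Big(\sup_{\omega\in\mathbb R}|G(\sigma+i\omega)|\Big)^{-1}.$$

*(b) If $G=k/d(s)$ is scalar and $d$ has only real zeros, the formula holds for every $N\ge1$. Its value is $\max_{0\le\sigma\le\alpha}|d(\sigma)/k|$.*

**Remark 3.6:** Part (a) determines the weakest coupling that can stabilize $N\ge4$ identical unstable systems, and this gain does not depend on $N$. By the three-lines theorem, $\log\mu$ is convex between consecutive real parts of poles. So $\gamma_*$ is found from finitely many one-dimensional convex problems.

## 4. Illustrating Examples

The first example has a single peak and arbitrarily many unstable poles. It lies outside the sufficient conditions of [4] when $\kappa\ge2$.

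**Example 4.1:** Let $G=1/d$, where $d$ is monic of degree $\kappa$, has all its zeros in $\mathbb C_+$, and satisfies $|d(i\omega)|^2=1+\omega^{2\kappa}$. Use the state $x=(y,\dot y,\dots,y^{(\kappa-1)})$. By Lemma 2.1, $P$ is positive definite.

Write $Q=\sum_a(q_a(\tfrac d{dt})y)^2$ with real polynomials $q_a$ of degree at most $\kappa$. By (2.2), $\sum_a|q_a(i\omega)|^2=\omega^{2\kappa}$, so each $q_a$ is a multiple of $s^\kappa$. Hence $Q$ vanishes on the solutions of $y^{(\kappa)}=0$. These solutions give (3.1) with $X=I$, $S$ a nilpotent shift and $\Pi_1=P$. Thus $\rho_{TI}(G)=1$ for every $\kappa$. ◁

The second example shows that time variation cannot be dispensed with in Theorem 3.5.

**Example 4.2:** Let $G=1/(s-1)^2$. Theorem 3.5(b) gives $\rho_{TV}(G\otimes I_N)=1$ for all $N$. The only peak is $\omega=0$, and it is nondegenerate. It carries $N$ independent modes, whereas $\kappa=2N$. By Corollary 3.2, $\rho_{TI}(G\otimes I_N)>1$ for all $N$. ◁

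The last example shows that four copies are needed.

**Example 4.3:** Let
$$q(z)=(z^2+1)(z^2+4),\quad \nu(z)=z(1-z),\quad d(z)=(1+z)(q(z)+z),\quad h=\nu/d.$$
Direct calculation gives
$$d(z)d(-z)-\nu(z)\nu(-z)=(1-z^2)q(z)^2. \tag{4.1}$$
So $|h|\le1$ on the imaginary axis, with equality exactly at $\pm i$ and $\pm2i$. At these four points $h(z)=(1-z)/(1+z)$. Moreover,
$$h'(i)/h(i)=-7,\qquad h'(2i)/h(2i)=28/5. \tag{4.2}$$

The zeros of $q(z)+z$ are neither real nor imaginary, and their sum is zero. Their real parts are therefore $\pm\beta$ for some $\beta>0$. Fix $0<\sigma_0<\min\{1,\beta\}$ and put $G(s)=h(s-\sigma_0)$.

Then $\alpha=\sigma_0+\beta$, and $\log\mu$ is convex on $[0,\alpha)$. We have $\mu(\sigma_0)=1$, and by (4.2) $\mu>1$ on both sides near $\sigma_0$. Hence $\gamma_*(G)=1$, and $\rho_{TV}(G\otimes I_N)=1$ for $N\ge4$. On the other hand, we prove in the Appendix that
$$\rho_{TV}(G\otimes I_N)>1\qquad\text{for }N=1,2,3. \tag{4.3}$$
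◁

## 5. Conclusions

Under (H1) and (H2), we have characterized the plants whose time-invariant instability radius equals the small-gain bound. For time-varying perturbations, the radius is approached by periodic delay feedbacks, and it equals the best weighted small-gain bound once four copies of the plant are present. We do not compute $\rho_{TI}$ when the bound is not attained, nor $\rho_{TV}$ for a general plant with at most three copies.

## Appendix

**Proof of Theorem 3.1:**

*Necessity.* Let $\Delta^k$ be stabilizing with $\|\Delta^k\|_\infty\to1$. Choose $c_k\in(0,1)$ with $c_k\to1$ and $\|c_k\Delta^k\|_\infty<1$. By the bounded real lemma, each block of $c_k\Delta^k$ has a stable realization whose state $\eta_l$ satisfies

$$\tfrac d{dt}|\eta_l|^2\le|y_l|^2-|u_l|^2. \tag{A1}$$

For $0\le t\le1$, the loop with $tc_k\Delta^k$ is well posed and has no imaginary eigenvalue, by (2.4). So the loop with $c_k\Delta^k$ has exactly $\kappa$ eigenvalues in $\mathbb C_+$. Parametrize its unstable subspace by
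$$x=X\xi,\qquad \eta_l=\Xi_l\xi,\qquad u=U\xi,\qquad \dot\xi=S\xi,$$
suppressing the index $k$. Then (3.1a) holds. Put
$$E_l=\Xi_l^T\Xi_l,\qquad W=X^TPX-\sum_lE_l,\qquad R_l=Y_l^TY_l-U_l^TU_l-S^TE_l-E_lS.$$
By (A1) we have $R_l\succeq0$, and by (2.3)

$$S^TW+WS=Q(X,U)+\sum_lR_l\succeq0. \tag{A2}$$

Since $-S$ is Hurwitz, $W\succeq0$. In particular $X\xi=0$ forces all $\Xi_l\xi=0$, so $X$ is injective. Normalize $X^TX=I$. Then $W$ and the $E_l$ are bounded uniformly in $k$, and $S=X^T(AX+BU)$.

Because $|D|<1$, we have $Q(x,u)\ge c|u|^2-c'|x|^2$ with $c>0$. So (A2) gives $|U|^2\le c''(1+|U|)$, and $U$ and $S$ are bounded too. Pass to a subsequence along which all these matrices converge. The limits satisfy (3.1a), (A2) and the same sign conditions, and the spectrum of $S$ lies in $\overline{\mathbb C_+}$.

By Montel's theorem we may assume that $\Delta^k$, and hence $c_k\Delta^k$, converges locally uniformly in $\mathbb C_+$ to some $\Delta^\infty$ with $|\Delta^\infty|\le1$. We have $f_{\Delta^\infty}\not\equiv0$, because $|G(s)|<1$ for large $|s|$. The functions $f_{\Delta^k}$ have no zero in $\mathbb C_+$, so by Hurwitz's theorem neither has $f_{\Delta^\infty}$. An eigenvalue of $S$ in $\mathbb C_+$ would be a limit of zeros of $f_{c_k\Delta^k}$, and hence a zero of $f_{\Delta^\infty}$. So the spectrum of $S$ is imaginary.

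Let $R$ be the right-hand side of (A2). Since $W\succeq0$,
$$\int_{-\infty}^0|R^{1/2}e^{St}\xi|^2dt\le\xi^TW\xi.$$
An exponential polynomial with imaginary exponents belongs to $L^2(-\infty,0)$ only if it is zero. Hence $R=0$, so all $R_l=0$ and $S^TW+WS=0$. Now (3.1b) and (3.1c) hold with $\Pi_1=E_1+W$ and $\Pi_l=E_l$ for $l>1$.

*Sufficiency.* Write $\Pi_l=F_l^TF_l$ with $F_l$ of full row rank, possibly with no rows. By (3.1b),
$$|F_l(S+I)\xi|^2+2|U_l\xi|^2=|F_l(S-I)\xi|^2+2|Y_l\xi|^2.$$
So there is a real contraction $\Gamma=(\Gamma_{ab})_{a,b=1,2}$ that maps $(F_l(S-I)\xi,\sqrt2Y_l\xi)$ to $(F_l(S+I)\xi,\sqrt2U_l\xi)$ for all $\xi$. Define the $l$-th block of a perturbation by

$$(\dot\eta_l+\eta_l,\ \sqrt2u_l)=\Gamma\,(\dot\eta_l-\eta_l,\ \sqrt2y_l). \tag{A3}$$

We check that (A3) can be solved for $\dot\eta_l$. If $\Gamma_{11}^Te=e$, contractivity gives $\Gamma_{12}^Te=0$. Then $e^TF_l(S+I)=e^TF_l(S-I)$, so $e^TF_l=0$ and $e=0$. Thus $I-\Gamma_{11}$ is invertible.

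Contractivity of $\Gamma$ also gives (A1). Hence the resulting block-diagonal transfer function $\Delta_0$ is bounded by $1$ in $\mathbb C_+$. So $\Delta_0\in RH_\infty$, and the loop is well posed.

Let $\mathcal A$ be the closed-loop matrix in the variables $(x,\eta)$, and put $\mathcal W=\mathrm{diag}(P,-I)$. This matrix is nonsingular and has $\kappa$ positive eigenvalues. By (2.3) and (A1),
$$\mathcal H:=\mathcal A^T\mathcal W+\mathcal W\mathcal A\succeq0.$$
Let $\Theta$ be the matrix with block rows $X,F_1,\dots,F_r$. By construction $\mathcal A\Theta=\Theta S$, and by (3.1c) $\Theta^T\mathcal W\Theta=0$. Hence $\Theta^T\mathcal H\Theta=0$, and so $\mathcal H\Theta=0$.

Suppose that $\mathcal Az=\lambda z$ with $z\ne0$ and $\lambda\in\mathbb C_+$. From $z^*\mathcal Hz\ge0$ we get $z^*\mathcal Wz\ge0$. From
$$0=z^*\mathcal H\Theta=z^*\mathcal W\Theta(\bar\lambda I+S)$$
we get $z^*\mathcal W\Theta=0$. Also $z\notin\mathrm{range}\,\Theta$, since $\lambda$ is not an eigenvalue of $S$. So $\mathcal W$ is nonnegative on a subspace of dimension $\kappa+1$, which is impossible.

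Therefore $f_{\Delta_0}$ has no zero in $\mathbb C_+$. Lemma 2.3 gives $\rho_{TI}\le1$, and (1.3) gives equality. ◁

**Proof of Corollary 3.2:** Let $(\omega,u)$ be a peak mode and put $x(s)=(sI-A)^{-1}Bu$. By (2.2), the nonnegative function $s\mapsto Q(x(s),u)$ vanishes at $i\omega$. Both of its partial derivatives vanish there, which gives
$$x(i\omega)^*Px(i\omega)=(G(i\omega)u)^*G'(i\omega)u.$$
The peak vectors at a given frequency, together with $0$, form a complex subspace. By polarization, with $x^j=(i\omega_jI-A)^{-1}Bu^j$,

$$(x^j)^*Px^k=(y^j)^*G'(i\omega_j)u^k\qquad\text{whenever }\omega_j=\omega_k. \tag{A4}$$

Suppose that (3.1) holds, so that $Q(X,U)=0$. We claim that $S$ is diagonalizable. A Jordan chain at $i\omega$ would give $x_0\neq0$, $x_1$, $u_0\neq0$ and $u_1$ with
$$(i\omega I-A)x_0=Bu_0,\qquad (i\omega I-A)x_1+x_0=Bu_1,$$
and $Q(x_0+tx_1,u_0+tu_1)=0$ for all $t\in\mathbb C$. Now
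$$((i\omega+t)I-A)^{-1}B(u_0+tu_1)=x_0+tx_1+O(|t|^2).$$
Since $Q\ge0$, identity (2.2) for imaginary $t$ gives $1-|G(i\omega+t)|^2=O(|t|^4)$. This contradicts nondegeneracy.

Choose an eigenbasis of $S$ that is invariant under conjugation. It yields the required peak modes. In this basis (3.1b) becomes (3.2a), and (3.1c) with (A4) gives (3.2b).

Conversely, given the modes, put $X=[x^j]$, $U=[u^j]$ and $S=\mathrm{diag}(i\omega_j)$. Then $Q(X,U)=0$, because this matrix is positive semidefinite with zero diagonal. Hence $X^*PX$ and $\sum_l\Pi_l$ solve the same Lyapunov equation, and their entries agree when $\omega_j\ne\omega_k$. The other entries agree by (A4) and (3.2b).

If $X\xi=0$, then $Q(0,U\xi)=0$. Since $|D|<1$, this gives $U\xi=0$, and so $XS\xi=0$. A nontrivial $\ker X$ would therefore contain an eigenvector of $S$ annihilated by $U$, contrary to the assumed independence. So $X$ has rank $\kappa$.

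Finally, pass to a basis in which $X,U,S$ are real and take the real parts of the transformed $\Pi_l$. This gives (3.1). ◁

**Preparations for Theorems 3.4 and 3.5:** Multiplying $(C,D)$ by $\gamma$, we normalize the gain under consideration to $1$. For a trajectory of (1.1a) with $L^2$ input put
$$J(t)=\int_0^t(|y|^2-|u|^2).$$
Let $\varphi(x_0)$ be the infimum of $\max_{0\le t\le T}(-J(t))$ over all $T$ and all inputs that steer $x_0$ to $0$ at time $T$. Let $\mathcal Z=\{\varphi=0\}$.

We have $\varphi(cx)=c^2\varphi(x)$, and by controllability $0\le\varphi(x)\le c_0|x|^2$. Concatenation shows that every trajectory satisfies

$$\varphi(x(0))\le\max\Big\{\max_{t\le T}(-J(t)),\ \varphi(x(T))-J(T)\Big\}. \tag{A5}$$

**Fact I:** *The endpoints of a trajectory on $[0,T]$, $T\ge1$, can be moved by any vectors of total length $\delta$, at the cost of changing $J$ uniformly by at most $c_1\delta(\delta+\|u\|_{L^2}+\|y\|_{L^2})$. If only the final point is moved, the trajectory is unchanged on $[0,T-1]$.*

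Indeed, add the minimum-energy trajectory that removes the initial displacement on $[0,1]$, and the one that creates the final displacement on $[T-1,T]$. Fact I implies that $\varphi$ is upper semicontinuous.

**Fact II:** *If $\mathcal Z=\mathbb R^n$, there are $K$ and $\tau$ with the properties in Theorem 3.4 for $\gamma=1$.*

**Proof of Fact II:** Fix $x_0\ne0$ and apply $u=0$ on $[0,1]$. By observability $c:=J(1)>0$. Since $x(1)\in\mathcal Z$, we can continue to $0$ with $J\ge3c/4$. Approximate this input in $L^2$ by a bounded one and correct the endpoint as in Fact I. We obtain $T_1>1$ and a bounded input with

$$u=0\text{ on }[0,1],\qquad J\ge c/2\text{ on }[1,T_1],\qquad x(T_1)=0. \tag{A6}$$

Choose $\eta>0$ with $\eta^2T_1\le c/4$. Put
$$w=|y|^2\mathbf 1_{\{|y|\ge\eta\}},\qquad a(t)=\int_0^tw,\qquad b(t)=\int_0^t|u|^2,$$
so that $a-b\ge c/4$ on $[1,T_1]$. Define $\vartheta(t)=\min\{s:a(s)=b(t)\}$. For $t\ge1$ we have $a(t)-a(\vartheta(t))\ge c/4$, and hence
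$$\tau(t):=t-\vartheta(t)\ge\tau_0:=c/(4\sup|y|^2).$$
For $t<1$ put $\tau(t)=\tau_0$. For every Borel function $f\ge0$,

$$\int_0^tf(\vartheta(s))|u(s)|^2ds=\int_0^{\vartheta(t)}f(s)w(s)ds, \tag{A7}$$

since both sides equal $\int_0^{b(t)}f(\min\{s:a(s)=v\})\,dv$.

Define
$$K(t)=\frac{u(t)\,y(\vartheta(t))^T}{|y(\vartheta(t))|^2}\quad\text{if }|y(\vartheta(t))|\ge\eta,\qquad K(t)=0\quad\text{otherwise}.$$
Then $K$ is bounded and vanishes for $t<1$. Taking $f=\mathbf 1_{\{|y|<\eta\}}$ in (A7) shows that $u(t)=K(t)y(\vartheta(t))$ almost everywhere. For any signal $v$, taking $f=|v|^2|y|^{-2}\mathbf 1_{\{|y|\ge\eta\}}$ gives
$$\int_0^t|K(s)v(\vartheta(s))|^2ds\le\int_0^t|v|^2.$$
So the feedback is well defined on $L^2$ and has gain at most $1$.

System (3.3) is uniquely solvable on $[0,T_1]$ by steps of length $\tau_0$, and it uses no data from negative times. Its linear transition map $x(0)\mapsto x(T_1)$ annihilates $x_0$.

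If this map is nonzero, repeat the construction on a following interval for a nonzero vector in its range, and continue in this way. The rank of the composed map drops at each stage, so it is zero after at most $n$ stages. Concatenate the stages and extend periodically. Each stage uses only outputs from its own interval, so the gain remains at most $1$. ◁

**Proof of Theorem 3.4:** With $\gamma$ normalized to $1$, there is a $\Delta$ of gain at most $\gamma'<1$ such that each $x_0\neq0$ has a solution tending to zero. Along it,
$$J(t)\ge(1-\gamma'^2)\int_0^t|y|^2.$$
The output is not identically zero, since otherwise $u\equiv0$ and observability gives $x_0=0$. So $J\ge0$ and $\liminf_{t\to\infty}J(t)>0$, while $\varphi(x(t))\to0$. By (A5), $x_0\in\mathcal Z$. Fact II completes the proof. ◁

**Proof of Theorem 3.5:** By (1.3) and Fact II, it suffices to assume $\mu(\sigma)>1$ on $[0,\alpha]$ and to show that $\mathcal Z$ is the whole state space of $G\otimes I_N$.

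Write states and inputs as matrices with $N$ columns, equipped with the Frobenius norm. Then $\varphi(XO)=\varphi(X)$ for every orthogonal $O$. A *spiral* is a trajectory
$$X(t)=e^{\sigma t}Xe^{\Omega t},\qquad U(t)=e^{\sigma t}Ue^{\Omega t},$$
where $\sigma\ge0$, $\Omega^T=-\Omega$ and $c:=|CX+DU|^2-|U|^2>0$. Along a spiral,
$$J(t)=c\int_0^te^{2\sigma s}ds,\qquad \varphi(X(t))=e^{2\sigma t}\varphi(X).$$
Call the spiral *good* if $X\in\mathcal Z$.

*Step 1: Spirals with $\sigma=0$ are good, and goodness is constant along continuous paths $(\sigma,\Omega,X,U)$ of spirals.*

If $2\sigma\varphi(X)<c$, then $J(T)-\varphi(X(T))\to+\infty$, and (A5) shows that the spiral is good. This covers $\sigma=0$. Since $\varphi$ is upper semicontinuous, it also shows that goodness is an open property.

Now let good spirals $X_k(\cdot)$ converge to a spiral $X(\cdot)$. By Fact I we can modify $X(\cdot)$ on $[0,1]$ so that it ends at $X_k(1)\in\mathcal Z$, with $J\ge-o(1)$ as $k\to\infty$. Then (A5) gives $\varphi(X)=0$. So goodness is also a closed property.

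*Step 2: If $\sigma\ge0$ is the real part of an eigenvalue of $A$, there is a good spiral with exponent $\sigma$ and $U=0$.*

In case (a), call a complex triple $(s,x,u)$ a *mode* if
$$\mathrm{Re}\,s\ge0,\qquad sx=Ax+Bu,\qquad |Cx+Du|>|u|.$$
The real and imaginary parts of $e^{st}(x,u)$, placed in two columns, form a spiral. Its goodness does not depend on which two columns are used.

Take two modes with the same real part. Place $\cos\psi$ times the first in columns 1 and 2, and $\sin\psi$ times the second in columns 3 and 4. For $0\le\psi\le\pi/2$ this is a path of spirals. By Step 1, the goodness of a mode depends only on $\mathrm{Re}\,s$. This is the only place where $N\ge4$ is used.

For each $\sigma\in[0,\alpha]$ there are a non-pole $s$ with $\mathrm{Re}\,s=\sigma$ and a vector $u$ with $|G(s)u|>|u|$. Varying $\mathrm{Re}\,s$ slightly gives a path of modes $(s,(sI-A)^{-1}Bu,u)$. So goodness is locally constant in $\sigma\in[0,\alpha]$, and it holds at $\sigma=0$. Hence all modes with real part in $[0,\alpha]$ are good. By observability these include $(\lambda,v,0)$ whenever $Av=\lambda v$, $v\ne0$ and $\mathrm{Re}\,\lambda\ge0$.

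In case (b) take $d$ monic. Since its zeros are real, $\mu(\sigma)=|k/d(\sigma)|$. In controller canonical form, the data
$$x=(1,\sigma,\dots,\sigma^{n-1})^T,\qquad u=d(\sigma),\qquad y=k,\qquad 0\le\sigma\le\alpha,$$
define a path of spirals in one column, with $\Omega=0$. All of them are good by Step 1, and $u=0$ at the eigenvalues.

*Step 3: Every state belongs to $\mathcal Z$.*

Let $M$ denote left multiplication by $e^{2A}$. Along the free motion from $X$, the function $J$ is nondecreasing and $J(1)\ge c_2|X|^2$ with $c_2>0$. By Fact I on $[0,2]$ and (A5), there is $\varepsilon>0$ such that

$$X'\in\mathcal Z\ \text{ and }\ |X'-MX|\le\varepsilon|X|\quad\Longrightarrow\quad X\in\mathcal Z. \tag{A8}$$

Suppose that $X\notin\mathcal Z$. By (A8), no $M^kX$ lies in $\mathcal Z$, and with $\varepsilon'=\varepsilon/|M|$ we have

$$\mathrm{dist}(M^kX,\mathcal Z)\ge\varepsilon'|M^kX|\qquad(k\ge1). \tag{A9}$$

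Let $\sigma$ be the largest real part of an eigenvalue whose generalized eigenspace carries a nonzero component of $X$. If $\sigma<0$, the free motion tends to zero and (A5) gives $X\in\mathcal Z$. Hence $\sigma\ge0$. Step 2 provides $Z\ne0$ with $M^kZ\in\mathcal Z$ and $|M^kZ|=e^{2\sigma k}|Z|$ for all $k$.

For $\eta>0$ define
$$Z_k=\eta(1+\eta)^kM^kZ\in\mathcal Z,\qquad X_0=X,\qquad X_k=M^kX+Z_k\quad(k\ge1).$$
Since $-Z_k\in\mathcal Z$, (A9) gives $|X_k|\ge\varepsilon'|M^kX|$. Therefore $|Z_k|\le(1+1/\varepsilon')|X_k|$.

For $k\ge1$ we have $X_{k+1}-MX_k=\eta MZ_k$, while $X_1-MX_0=Z_1$. So for small $\eta$,
$$|X_{k+1}-MX_k|\le\tfrac\varepsilon2|X_k|\qquad\text{for all }k\ge0.$$
Moreover $|M^kX|=O(k^ne^{2\sigma k})=o(|Z_k|)$. Hence $|Z_{k+1}-MX_k|\le\varepsilon|X_k|$ for some large $k$. Applying (A8) repeatedly puts $X_k,X_{k-1},\dots,X_0$ in $\mathcal Z$, a contradiction. ◁

**Proof of (4.3):** Let $N\le3$ and put $\partial=\frac d{dt}-\sigma_0$. The trajectories are $u=d(\partial)\ell$, $y=\nu(\partial)\ell$, with $\ell(t)\in\mathbb R^N$ and state $x=(\ell,\partial\ell,\dots,\partial^4\ell)$.

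By (4.1) there is a symmetric polynomial $\Phi$, of degree at most four in each variable, with
$$(z_1+z_2)\Phi(z_1,z_2)=\nu(z_1)\nu(z_2)-d(z_1)d(z_2)+(1+z_1z_2)q(z_1)q(z_2).$$
Its coefficients define a quadratic form $V(x)=\sum_{a,b}\Phi_{ab}(\partial^a\ell)^T\partial^b\ell$. This form satisfies (2.3) with $\sigma=\sigma_0$, $\gamma=1$ and
$$Q=|q(\partial)\ell|^2+|\partial q(\partial)\ell|^2.$$
By Lemma 2.1 there is $x_0$ with $V(x_0)>0$.

**Fact III:** *If $Q=0$, $|y|=|u|$ and $V=0$ on an interval, then $x=0$ there.*

From $Q=0$ we get $\ell=2e^{\sigma_0t}\mathrm{Re}(e^{it}\xi_1+e^{2it}\xi_2)$ with $\xi_1,\xi_2\in\mathbb C^N$. For $z,z'\in\{\pm i,\pm2i\}$, we have $h(z)h(z')=1$ only if $z+z'=0$. So the coefficients of $e^{2it},e^{4it},e^{3it},e^{it}$ in $e^{-2\sigma_0t}(|y|^2-|u|^2)$ are nonzero multiples of
$$\xi_1^T\xi_1,\qquad \xi_2^T\xi_2,\qquad \xi_1^T\xi_2,\qquad \xi_1^*\xi_2.$$
All four must vanish. Thus the real and imaginary parts of $\xi_1$ and $\xi_2$ are four mutually orthogonal vectors, with $|\mathrm{Re}\,\xi_j|=|\mathrm{Im}\,\xi_j|$. As $N\le3$, one of $\xi_1,\xi_2$ is zero.

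Call the other one $\xi$, with exponent $z\in\{i,2i\}$. Then $V=2e^{2\sigma_0t}\Phi(z,\bar z)|\xi|^2$. Differentiating the definition of $\Phi$ along $(z+t,\bar z+t)$ gives
$$\Phi(z,\bar z)=|d(z)|^2\,\mathrm{Re}\,\big(h'(z)/h(z)\big),$$
which is nonzero by (4.2). So $\xi=0$, and Fact III follows.

Suppose now that $\rho_{TV}(G\otimes I_N)=1$. For each $\gamma>1$, the proof of Theorem 3.4 and (A6) give a trajectory from $x_0$ to $0$ with $u=0$ on $[0,1]$ and
$$J_\gamma(t)=\int_0^t(\gamma^2|y|^2-|u|^2)>0\qquad\text{for }t>0.$$
The function $W=V-J_\gamma$ satisfies

$$\dot W=2\sigma_0V+Q-(\gamma^2-1)|y|^2. \tag{A10}$$

For $\gamma$ near $1$, $W$ is positive on $[0,1]$, and it is negative at the final time. Let $t_\gamma>1$ be its first zero. On $I=[t_\gamma-1,t_\gamma]$ we have $0\le J_\gamma\le V$, and $x(t_\gamma)\ne0$. Rescale the trajectory so that $\max_I|x|=1$, and translate $I$ to $[0,1]$. Integrating (A10) gives
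$$\int_0^1(2\sigma_0V+Q)\le\text{const}\cdot(\gamma^2-1).$$

Since $D=0$, the form $Q$ is $|u-Fx|^2$ plus a nonnegative form in $x$, for a fixed matrix $F$. So $u-Fx\to0$ in $L^2$ as $\gamma\downarrow1$. Along a subsequence, the states converge uniformly and the inputs converge in $L^2$.

The limit trajectory has $\max|x|=1$, $Q=0$ and $V=0$. Since $0\le J_\gamma\le V$, the functions $J_\gamma$ tend to zero uniformly, so the limit also has $|y|=|u|$. This contradicts Fact III. ◁
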